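\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\prep}{\operatorname{Prep}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bfc}{\mathbf c}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Uniform unlikely intersection]{Uniform Unlikely Intersection For Two-Parameter Families of Polynomials}
\author{Claude}
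\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge3$. We show that the pairs $(a,b)$ for which three given distinct complex numbers are all preperiodic under $z^d+az+b$ lie on an explicit list of lines, with at most $Cd$ exceptions, where $C$ is an absolute constant. The linear growth in $d$ is best possible. There are at most $C$ exceptions unless the three numbers are among the vertices and the center of a regular polygon with $d-1$ or $d$ sides.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{unlikely intersections} in arithmetic dynamics. Asking that a given point be preperiodic imposes one condition on a family of maps. So $n+1$ points should rarely be preperiodic together in an $n$-parameter family, unless there is a global reason for it; see \cite{Zannier} for the background in arithmetic geometry.

Baker and DeMarco \cite{BD11} confirmed this for the family $z^d+t$: if $c_1^d\ne c_2^d$, then only finitely many $t$ make both $c_1$ and $c_2$ preperiodic. Fu \cite{Fu} bounded the number of such $t$ in terms of $d$ alone. General one-parameter families of polynomials are treated in \cite{BD13,FG}. We consider the two-parameter family
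$$f(z)=f_{a,b}(z)=z^d+az+b,\qquad d\ge3.$$
For a triple $\bfc=(c_1,c_2,c_3)$ of distinct complex numbers, let $\prep_d(\bfc)$ be the set of $(a,b)\in\C^2$ such that each $c_i$ is preperiodic for $f_{a,b}$. Ghioca, Hsia and Tucker \cite{GHT} proved that $\prep_d(\bfc)$ is not Zariski dense, and Ghioca, Hsia and Nguyen \cite{GHN} extended their theorem to more parameters.

Recently Ji and Xie \cite{JX} proved the relative dynamical Manin--Mumford conjecture of DeMarco and Mavraki \cite{DM1} for non-exceptional split maps. Their theorem characterizes the curves in the closure of $\prep_d(\bfc)$ by the existence of dynamical relations. Theorems of this type also lead to uniform bounds for maps of a fixed degree (see \cite{DM1,DM2}). They do not say which relations actually occur, nor how the bounds depend on the degree.

\begin{question}
Which curves lie in the Zariski closure of $\prep_d(\bfc)$, and how many points of $\prep_d(\bfc)$ can lie outside them?
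\end{question}

\begin{defi}
A line in the $(a,b)$-plane is \emph{exceptional} for $(d,\bfc)$ if one of the following holds.
\begin{enumerate}
\item[(E1)] We have $f(c_1)=f(c_2)=f(c_3)$ along the line.
\item[(E2)] The line is $b=0$, and the nonzero numbers among the $c_i^{d-1}$ are equal.
\item[(E3)] We have $d=3$ and, after renumbering, $f(c_3)\in\{c_1,c_2,c_3\}$ and $f^2(c_1)=f^2(c_2)$ along the line.
\end{enumerate}
Let $\prep^\circ_d(\bfc)$ be the set of points of $\prep_d(\bfc)$ lying on no exceptional line. We call $(d,\bfc)$ \emph{cyclotomic} if there are $e\in\C$ and $n\in\{d-1,d\}$ such that the nonzero numbers among the $(c_i-e)^n$ are equal.
\end{defi}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every $d\ge3$ and every triple $\bfc$ of distinct complex numbers,
$$\#\prep_d^\circ(\bfc)\le Cd.$$
If $(d,\bfc)$ is not cyclotomic, then $\#\prep_d^\circ(\bfc)\le C$.
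\end{thm}

\begin{cor}\label{criterion}
For $d\ge4$, the set $\prep_d(\bfc)$ is infinite if and only if the three points $(c_i,c_i^d)\in\C^2$ are collinear. The same holds for $d=3$, apart from at most $18$ unordered triples, which admit a line of type \emph{(E3)}.
\end{cor}

The factor $d$ in Theorem~\ref{main} is best possible. If $r\ne0$ and $\zeta^d=1$, then $z^d+\zeta z-r$ acts on the $d$-th roots of $r$ as multiplication by $\zeta$. Taking the $c_i$ among these roots gives $\#\prep^\circ_d(\bfc)\ge d$ for every $d$. We may instead choose $r$ with $(-r)^d=r$, and take $c_1^d=c_2^d=r$ and $c_3=0$. Then, for $d\ge4$, the set $\prep_d(\bfc)$ is finite and has at least $d$ elements. Lines of type (E3) also occur: with $\omega$ a primitive cube root of unity, take
\begin{equation}\label{sporadic}
\bfc=\frac1{3\sqrt2}\,(3\omega-1,\ 3\omega^2-1,\ -1).
\end{equation}

We do not compute $C$. The preprint \cite{JX} is used only for the finitely many degrees below an absolute bound; the proof for all larger degrees is independent of it.

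Section~\ref{sec:method} outlines the proof, and Section~\ref{sec:notation} contains the notation and some quoted results. In Section~\ref{sec:powers} we study heights of large powers. We treat large degrees in Section~\ref{sec:large} and fixed degrees in Section~\ref{sec:fixed}, and we finish the proof in Section~\ref{sec:proof}.

\section{The method of proof}\label{sec:method}

We take a sequence of counterexamples and regard it as a single object over an ultrapower of $\Qbar$. The main case is $d\to\infty$. The Zariski closure over the ultrapower then records the relations of \emph{bounded} degree among $a$, $b$ and the first few iterates of the $c_i$. We show that this closure has dimension at most one, and that it contains a curve only in the cyclotomic case. B\'ezout's theorem then gives the bound.

We exploit the identity $z^d=f(z)-az-b$ for points $z$ in the orbits of the $c_i$. As $(a,b)$ varies, it confines all these $d$-th powers to a three-dimensional vector space over a field of numbers of comparatively small height.

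When heights are large, we use Vojta's method to turn this into a symmetry of the closure. The result we need, Proposition~\ref{vojta}, is in the spirit of the bounded height theorem of Amoroso, Masser and Zannier \cite{AMZ} and of R\'emond's generalized Vojta inequality \cite{Remond}. We prove it in full, since our varieties move. We combine it with an argument of Ax \cite{Ax}, using a transcendental exponent as in \cite{BKW}.

When heights are bounded, an archimedean place forces the orbit points onto circles. This leaves some conics and cubics, which we exclude by means of local heights and o-minimality, and some lines, which we examine directly.

For fixed $d$, we classify the possible relations using B\"ottcher coordinates at infinity, as in \cite{BD13,FG}; the computation is related to that of \cite[Section~6]{GHT}. We then apply \cite{JX} to a fiber power, following the pattern of \cite{DM1,DM2}.

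\section{Notation}\label{sec:notation}

\subsection{Heights in an ultrapower}
Let $h$ be the absolute logarithmic Weil height on affine space. The height of a polynomial or of an equation is the projective height of its coefficients. We write $\int g$ for the normalized sum of $g(v)$ over the places of a large enough number field, so that $h(x)=\int\log\max(1,|x|_v)$.

Fix a nonprincipal ultrafilter on the positive integers $\nu$, and let $F$ be the corresponding ultrapower of $\Qbar\subset\C$. It is an algebraically closed field. Complex conjugation, $|\cdot|$ and $h$ extend termwise, the last two with values in the ultrapower of $\R$. There, $A=O(B)$ means that $|A|\le\epsilon B$ for some real $\epsilon>0$, and $A=o(B)$ means that this holds for every real $\epsilon>0$. We call $A$ \emph{infinitesimal} if $A=o(1)$, \emph{bounded} if $A=O(1)$, and \emph{infinite} if it is not bounded.

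A variety over $F$ is given by a sequence of varieties over $\Qbar$ with equations of bounded degree. By \L o\'s's theorem, properties such as irreducibility and dimension pass between it and almost all terms. For a sequence of positive integers $d=(d_\nu)$ we define $z^d$ termwise. If $d$ is infinite, then $z\mapsto z^d$ is \emph{not} a polynomial over $F$, and the element $d\in F$ is transcendental over $\Q$.

For $S\ge1$ put
$$K_S=\{x\in F:h(x)=O(S)\},$$
and for infinite $S$ put
$$k_S=\{x\in F:h(x)=o(S)\}.$$
These are algebraically closed subfields of $F$, stable under complex conjugation. If $d$ is infinite, then $K_S\subset k_{dS}$.

\subsection{Generic sequences}
A sequence $P_0,P_1,\dots$ in an irreducible variety $W$ over $F$ is \emph{generic} if each proper closed subset contains only finitely many terms. We then call $W$ its \emph{locus}. Every sequence in $F^r$ has a subsequence which is generic in its Zariski closure, and every dense subset of $W$ contains a generic sequence. We pass to subsequences and renumber freely; this does not change the locus.

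\subsection{Tori}
A \emph{coset} is a translate of a subtorus of $\Gm^r$. We move tangent spaces of subvarieties to the identity, so that they are subspaces of $F^r$. The following facts are in \cite{BZ}; see also \cite[Chapters 3 and 4]{BG}.

If an irreducible $W\subset\Gm^r$ has finite stabilizer, then the union of the positive-dimensional cosets in $W$ is a proper closed subset. Over $\Qbar$, its complement has at most $N$ points of height less than $\epsilon$, where $N$ and $\epsilon>0$ depend only on $r$ and on the degrees of the equations of $W$. Translating, and dividing by the stabilizer, we obtain the following.

\begin{lemma}\label{bogomolov}
If $(z_j)$ is generic in $W\subset\Gm^r$ and every $h(z_j/z_0)$ is infinitesimal, then $W$ is a coset.
\end{lemma}

\subsection{The product theorem}
Let $Q(\xi,\eta)\ne0$ be a polynomial over $\Qbar$ in $k+l$ variables, of bidegree at most $(D_1,D_2)$. Its \emph{index} at a point is the least value of $|J|/D_1+|J'|/D_2$ for which $\partial_\xi^J\partial_\eta^{J'}Q$ does not vanish there. We use Faltings' product theorem in the form proved by Evertse \cite{Evertse}.

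\begin{thm}\label{product}
Given $k,l\ge1$ and $\epsilon>0$, there is $C'$ with the following property. If $D_1\ge C'D_2$ and $Q$ has index at least $\epsilon$ at a point, then this point lies in a product $Z_1\times Z_2\subsetneq\bP^k\times\bP^l$ with $\deg Z_i\le C'$ and
$$D_1h(Z_1)+D_2h(Z_2)\le C'\,(D_1+D_2+h(Q)).$$
Here $h(Z_i)$ is the height of the Chow form.
\end{thm}

\section{Heights of large powers}\label{sec:powers}

Throughout this section $d$ is infinite.

\subsection{Large height}

\begin{prop}\label{vojta}
Let $S$ be infinite, and let $z\in(K_S^*)^r$ have a coordinate outside $k_S$. Let $X\subset\Gm^r$ be the Zariski closure of $z$ over $k_S$, and let $Y$ be that of $z^d$ over $k_{dS}$. Then the map $(x,y)\mapsto x/y$ on $X\times Y$ is not generically finite. Hence the tangent spaces of $X$ and $Y$ at any two smooth points share a nonzero vector.
\end{prop}

\begin{proof}
Suppose that the map is generically finite. Both $k=\dim X$ and $l=\dim Y$ are positive. Keep only $k+l$ coordinates for which the $x_i/y_i$ are algebraically independent. This changes neither $k$ nor $l$, so we may assume that $r=k+l$ and $z_1\notin k_S$.

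Choose linear forms $\xi=(\xi_1,\dots,\xi_k)$ over $\Q$ such that $[1:x]\mapsto[1:\xi]$ is a finite morphism on the closure of $X$ in $\bP^r$. Choose $\eta=(\eta_1,\dots,\eta_l)$ likewise for $Y$. The equations of integral dependence give
\begin{equation}\label{integral}
|x|_v\le A_v\max(1,|\xi|_v),\qquad |y|_v\le A_v'\max(1,|\eta|_v)
\end{equation}
on $X$ and $Y$, where $A_v,A'_v\ge1$, $\int\log A_v=o(S)$ and $\int\log A'_v=o(dS)$.

We now work at a fixed index $\nu$, with an integer $D$ which is sufficiently large in terms of $\nu$. All implied constants are independent of $\nu$ and $D$.

{\bf Step 1.} \emph{The map $\mu(x,y)=x^d/y$ has degree at least $d^k$.}

Take a smooth projective toric variety in which the closures of $X$ and $Y$ meet every orbit properly (see \cite{DP}). The $d$-th power map $[d]$ extends to a finite flat endomorphism, which acts on $H^{2k}$ as multiplication by $d^k$. Apply Kleiman's theorem on each orbit. It shows that a general translate of $\overline Y$, or of $[d]^{-1}\overline Y$, meets $\overline X$ transversally and only inside the torus. As $Y$ has codimension $k$, we get
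$$\deg\mu=\overline X\cdot[d]^*\overline Y=d^k\,(\overline X\cdot\overline Y)\ge d^k.$$
Fix $d^k$ monomials $\theta_s$ in $x,y$ which are linearly independent over $\Qbar(\mu)$ on $X\times Y$. They do not depend on $D$.

{\bf Step 2.} \emph{An auxiliary relation.}

We look for linear combinations $P_0,\dots,P_{M-1}$, not all zero, of the linearly independent functions $\theta_s\mu^\alpha$ ($0\le\alpha_i<MD$), such that
\begin{equation}\label{aux}
\sum_{j<M}y_1^{jD}P_j=0\quad\text{on }X\times Y.
\end{equation}
There are $Md^k(MD)^r$ unknowns. After multiplication by $(y_1\cdots y_r)^{MD}$, the left side is a polynomial of degree at most $(r+1)dMD$ in $x$ and at most $(r+2)MD$ in $y$. On $X\times Y$ such polynomials span a space of dimension at most $C_0d^k(MD)^r$, where $C_0$ depends only on $r$, $\deg X$ and $\deg Y$. Fix an integer $M\ge2C_0$.

The points at which all $\xi_i$ and $\eta_i$ are roots of unity are dense. Evaluation at suitable such points turns \eqref{aux} into a linear system with at most half as many equations as unknowns. By \eqref{integral}, each equation has height $o(dSD)$. The solution space is defined over a number field independent of $D$. So, for large $D$, the Bombieri--Vaaler form of Siegel's lemma \cite[Section~2.9]{BG} gives a nonzero solution of height $o(dSD)$.

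{\bf Step 3.} \emph{The $P_j$ vanish to high order at $(z,z^d)$.}

Since $z$ is generic over $k_S$, the functions $\xi-\xi(z)$ are local coordinates at $z$. The function $w=x_i/z_i-1$ satisfies an equation $w=R(\xi-\xi(z),w)$, where $R$ is a polynomial over $K_S$ in which the monomials $1$ and $w$ do not occur. Solving it by iteration gives radii $\rho_v\le1$, with $\int\log(1/\rho_v)=O(S)$, such that on the open polydisc of radius $\rho_v$ we have $|w|_v<1$ for finite $v$ and $|w|_v\le1/2$ for archimedean $v$. In the same way we get radii $\rho'_v$ for the functions $y_i/z_i^d-1$, with $\int\log(1/\rho'_v)=O(dS)$.

We have $\mu_i=(x_i/z_i)^d(y_i/z_i^d)^{-1}$. So on the product of these polydiscs each $\mu^\alpha$ is bounded by $1$ for finite $v$, and by $2^{r(d+1)MD}$ otherwise. Let $p_j$ be the Taylor coefficient of $P_j$ with exponent $(J,J')$. By Cauchy's inequalities the vector $(p_j)_{j<M}$, if nonzero, has projective height at most
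$$o(dSD)+O(S)\,(|J|+d|J'|).$$
Choose $(J,J')$ with $|J|+d|J'|$ minimal such that this vector is nonzero. Then \eqref{aux} gives $\sum_jp_jz_1^{djD}=0$, so the same bound holds for $dD\,h(z_1)$. As $z_1\notin k_S$, we obtain $|J|+d|J'|\ge\epsilon dD$ for some real $\epsilon>0$.

{\bf Step 4.} \emph{The contradiction.}

Take $j$ with $P_j\ne0$, and let $Q(\xi,\eta)$ be the norm of $(y_1\cdots y_r)^{MD}P_j$ to $\Qbar(\xi,\eta)$. It is a nonzero polynomial of bidegree at most $(C_1dD,C_1D)$, with $C_1$ bounded. Estimating its values on the unit polydiscs by \eqref{integral} gives $h(Q)=o(dSD)$. The projection is \'etale above $(\xi(z),\eta(z^d))$, so by Step 3 the index of $Q$ there is at least $\epsilon/C_1$.

Theorem~\ref{product} now gives $Z_1\ni\xi(z)$ defined over $k_S$ and $Z_2\ni\eta(z^d)$ defined over $k_{dS}$, one of which is a proper subvariety. But the coordinates of $\xi(z)$ are algebraically independent over $k_S$, and those of $\eta(z^d)$ are algebraically independent over $k_{dS}$.
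\end{proof}

For a tuple $z$, let $\rk z$ be the rank of the group generated by its coordinates in $F^*/k_S^*$.

\begin{prop}\label{schanuel}
If $S$ is infinite, $z\in(K_S^*)^r$ and $\rk z\ge1$, then
$$\trdeg(z/k_S)+\trdeg(z^d/k_{dS})>\rk z.$$
\end{prop}

\begin{proof}
Take a counterexample of least rank. Discarding coordinates, we may assume that $\rk z=r$. With $X$ and $Y$ as above, the field $E=F(X\times Y)$ has transcendence degree at most $r$ over $F$. By Proposition~\ref{vojta}, it has a nonzero $F$-derivation $\partial$ with $\partial y_i/y_i=d\cdot\partial x_i/x_i$ for all $i$.

Let $E_0=\ker\partial$. After a monomial change of coordinates we may assume that, for some $n\ge1$, the elements $x_1,\dots,x_n$ are multiplicatively independent modulo $E_0^*$, while $x_i,y_i\in E_0$ for $i>n$.

The forms $\omega_i=\dlog y_i-d\cdot\dlog x_i\in\Omega_{E/E_0}$, for $i\le n$, are closed and annihilate $\partial$. So their Lie derivatives along $\partial$ vanish. If they were dependent over $E$, then differentiating a shortest relation would give a relation $\sum\gamma_i\omega_i=0$ over $E_0$. The map $E_0\otimes(E^*/E_0^*)\to\Omega_{E/E_0}$ induced by $\dlog$ is injective \cite[Lemma~4]{Ax}. Hence we would have
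$$\sum\gamma_i\otimes y_i=d\sum\gamma_i\otimes x_i.$$
Projecting $\Q$-linearly onto the span of $x_1,\dots,x_n$ would make $d$ an eigenvalue of a rational matrix, although $d$ is transcendental.

So the $\omega_i$ are independent, and $\trdeg(E/E_0)\ge n+1$. Thus $\trdeg(E_0/F)\le r-n-1$. It follows that $r>n$, and that $(z_{n+1},\dots,z_r)$ is a counterexample of smaller rank.
\end{proof}

We call a sequence $(z_j)$ in $(K_S^*)^r$ \emph{$S$-admissible} if the $d$-th powers of all the coordinates of all its terms span a finite-dimensional vector space over $K_S$.

\begin{lemma}\label{stabilizer}
Let $S$ be infinite, and let $(z_j)$ be an $S$-admissible generic sequence with locus $W$. Let $G^0$ be the identity component of the stabilizer of $W$. After passing to a subsequence, we have $\chi(z_j)/\chi(z_0)\in k_S$ for all $j$ and all characters $\chi$ which are trivial on $G^0$.
\end{lemma}

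\begin{proof}
Let $w_j$ be the image of $z_j$ in $W'=W/G^0$, a variety with finite stabilizer. For a finite set $A$ of indices, put $w_A=(w_j)_{j\in A}$. The integer $\rk w_A-\trdeg(w_A/k_S)$ does not decrease as $A$ grows. It is bounded, by Proposition~\ref{schanuel} and admissibility. Choose $A$ for which it is maximal, and so large that $W'$ is defined over the algebraic closure $L$ of $k_S(w_A)$.

For $j\notin A$, adjoining $w_j$ raises the rank and the transcendence degree by the same number $n_j$. Hence $w_j$ is generic over $L$ in a coset of dimension $n_j$ defined over $L$, and this coset lies in $W'$. So $n_j=0$ for all but finitely many $j$. For these $j$, each coordinate of $w_j$ has a power in the group generated by $k_S^*$ and the coordinates of $w_A$.

Now take a normal projective variety over $k_{dS}$ whose function field is generated by the coordinates of all the $z_j^d$. The divisors of the coordinates of $w_j^d$ are supported on a fixed finite set of prime divisors. Their multiplicities are bounded, by admissibility. So they are constant along a subsequence. There the coordinates of $(w_j/w_0)^d$ lie in $k_{dS}$, and those of $w_j/w_0$ lie in $k_S$.
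\end{proof}

\subsection{Bounded height}

\begin{lemma}\label{embedding}
Every countable subfield $L\subset K_1$ has an embedding $\iota$ into $\C$ with the following property. If $\sum_{i=1}^n\gamma_ix_i^d=0$ with $\gamma_i,x_i\in L^*$, then $\max_i|\iota x_i|$ is attained at least twice.
\end{lemma}

\begin{proof}
Enumerate $L^*$ as $t_1,t_2,\dots$. Represent $t_m$ by nonzero numbers $t_{m,\nu}$ of height at most $B_m$, with $B_m>0$ real. The average of $\bigl|\log|\sigma t_{m,\nu}|\bigr|$ over $\sigma\in\operatorname{Gal}(\Qbar/\Q)$ is at most $2B_m$. By Markov's inequality there is $\sigma_\nu$ such that $\bigl|\log|\sigma_\nu t_{m,\nu}|\bigr|\le2^{m+2}B_m$ for all $m$.

Let $\iota(t)$ be the limit of $\sigma_\nu(t_\nu)$ along the ultrafilter. If one $|\iota x_i|$ exceeded all the others, then the corresponding term of the conjugated relation would dominate the rest, since $d$ is infinite.
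\end{proof}

We call an irreducible $W\subset\Gm^r$ \emph{circular} if a translate of $W$ is defined over a countable algebraically closed field and, under some embedding of that field into $\C$, has a Zariski dense set of points on a product of circles $|x_i|=R_i$.

\begin{lemma}\label{is circular}
The locus of a $1$-admissible generic sequence is circular.
\end{lemma}

\begin{proof}
Consider one coordinate $(x_j)$. Pass to a subsequence for which the span of the $x_j^d$ over $K_1$ has the least possible dimension $n$. Each proper subspace then contains only finitely many terms, so we may assume that any $n$ terms are independent. Any $n+1$ terms now satisfy a relation with coefficients in $K_1^*$.

Do this for every coordinate. Apply Lemma~\ref{embedding} to an algebraically closed field containing all the coordinates and all these coefficients. Then $|\iota x_j|$ takes at most $n$ values, so it is constant along a subsequence.
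\end{proof}

\begin{lemma}\label{circular}
Let $W$ be circular, and let $x,x'$ be coordinate functions on $W$.
\begin{enumerate}
\item[(i)] If some monomials satisfy a linear relation on $W$ with nonzero coefficients, then so do their inverses.
\item[(ii)] Let $E$ be generated over $F$ by some of the coordinates. If $x'=\theta x+\theta'$ with $\theta,\theta'\in E^*$, then $x$ is algebraic over $E$.
\item[(iii)] If $x$ is nonconstant and $x'=P(x)$ for a polynomial $P$, then $P$ is a monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are unaffected by translation and by extension of algebraically closed fields. So we may work over $\C$, on a dense set where $\overline{x_i}=R_i^2/x_i$. On this set, the conjugate of a rational function $\theta$ of some coordinates is a rational function $\theta^\dagger$ of the same coordinates. Conjugating a relation gives (i).

In (ii), the product $(\theta x+\theta')(\theta^\dagger R^2/x+\theta'^\dagger)$ is constant, where $R=|x|$. This is a quadratic equation for $x$ over $E$. In (iii), $PP^\dagger$ is a nonzero constant, so $P$ is a unit of $\C[x,x^{-1}]$.
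\end{proof}

\section{Simultaneously preperiodic points for polynomials of large degree}\label{sec:large}

In this section and the next we work with the following setup.
\begin{itemize}
\item The integers $d_\nu\ge3$, and the triples $\bfc_\nu$ of distinct algebraic numbers, define $d$ and $\bfc\in F^3$.
\item $\cP\subset F^2$ is the ultraproduct of sets $\cP_\nu\subset\prep^\circ_{d_\nu}(\bfc_\nu)\cap\Qbar^2$.
\item For $(a,b)\in\cP$ we write $y_i=f(c_i)$ and $y_i'=f(y_i)$.
\end{itemize}
The map $(a,b)\mapsto y=(y_1,y_2,y_3)$ is an affine isomorphism onto the plane
\begin{equation}\label{plane}
\Pi:\quad (c_2-c_3)y_1+(c_3-c_1)y_2+(c_1-c_2)y_3=\kappa,
\end{equation}
where $\kappa$ is the value of the left side at $(c_1^d,c_2^d,c_3^d)$.

\begin{thm}\label{large}
Assume that $d$ is infinite. Let $W$ be a positive-dimensional component of the Zariski closure of $\{(a,b,y,y'):(a,b)\in\cP\}$. Then $W$ is a curve, and $(d,\bfc)$ is cyclotomic.
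\end{thm}

\subsection{Orbit functions}
Choose distinct points $(a_j,b_j)\in\cP$ giving a generic sequence in $W$, and let $V\subset\bA^2$ be their locus. We may assume that the tuples $(f_{a_j,b_j}^n(c_i))_{i\le3,\,1\le n\le4}$ also form a generic sequence. We call the coordinate functions on its locus \emph{orbit functions}, and we write $z_j$ for the $j$-th value of such a function $z$. We may assume that nonzero orbit functions take nonzero values, and that nonconstant ones take distinct values.

If $z$ is preperiodic for $f_{a,b}$, or is a root of $f_{a,b}$, then
$$|z|_v^{d-1}\le3\max(1,|a|_v,|b|_v),$$
and the factor $3$ may be dropped at finite places. So any tuple of such points has height at most
\begin{equation}\label{escape}
\frac{h(a,b)+\log3}{d-1}.
\end{equation}
Solving for $a$ and $b$ gives $h(a,b)\le(d+1)h(\bfc)+h(y_1,y_2)+\log4$. Hence, for $(a,b)\in\cP$ and $z$ preperiodic for $f_{a,b}$,
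\begin{equation}\label{heights}
\begin{gathered}
(d-1)h(\bfc)-\log3\le h(a,b)\le2(d+1)h(\bfc)+O(1),\\
h(z)=O\bigl(h(\bfc)+1/d\bigr).
\end{gathered}
\end{equation}
Put $T=1+h(\bfc)$, and fix a point $u=(u_1,u_2)\in\cP$. From \eqref{heights} and Lemma~\ref{bogomolov} we get the following.

\begin{lemma}\label{extremes}
If $T$ is infinite, then $u\notin k_{dT}^2$. If $u\in K_T^2$ or $h(u)=o(d)$, then $h(\bfc)$ is infinitesimal, and the locus of any tuple of nonzero orbit functions is a coset.
\end{lemma}

Each $(a_j-u_1)c_i+(b_j-u_2)$ is a difference of two preperiodic points, so $a_j-u_1$ and $b_j-u_2$ lie in $K_T$. To an orbit function $z$ we attach the affine forms
$$\ell_{z,j}(U_1,U_2)=f_{a_j,b_j}(z_j)-(a_j-u_1+U_1)z_j-(b_j-u_2+U_2).$$
They have coefficients in $K_T$, and
\begin{equation}\label{key}
z_j^d=\ell_{z,j}(u).
\end{equation}
Thus nonzero orbit functions give $T$-admissible sequences. We also write $\ell_{z,j}$ for the line on which this form vanishes; its direction determines $z_j$. We abbreviate $\ell_{y_i,j}$ to $\ell_{ij}$.

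\begin{lemma}\label{orbit}
Let $Z$ be the locus of a tuple of nonzero orbit functions.
\begin{enumerate}
\item[(i)] Suppose that $T$ is bounded, or that $Z$ has finite stabilizer. Then, after passing to a subsequence, $(z_j/z_0)$ is $1$-admissible for each $z$ in the tuple. Hence $Z$ is circular.
\item[(ii)] Suppose that $T$ is infinite and that $Z$ has finite stabilizer. Then, after passing to a subsequence, each $z$ in the tuple satisfies $z_j^d=Az_j+B$ with $A,B\in F$ independent of $j$.
\item[(iii)] If an orbit function is a polynomial in a nonconstant orbit function, then this polynomial has at most one term.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii), which is clear for constant $z$. By Lemma~\ref{stabilizer} we may assume that $(z_j/z_0)^d\in k_{dT}$. Choose a $k_{dT}$-linear map $\pi:F\to k_{dT}$ with $\pi(1)=0$ and $(\pi(u_1),\pi(u_2))\ne(0,0)$. Then \eqref{key} gives
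$$(z_j/z_0)^d\,\pi(z_0^d)=-\pi(u_1)z_j-\pi(u_2).$$
If $z$ is nonconstant, the right side is nonzero for some $j$. So $\pi(z_0^d)\ne0$, which proves (ii).

For bounded $T$, part (i) follows from \eqref{key} and Lemma~\ref{is circular}. Let $T$ be infinite and let $z$ be nonconstant. By (ii), for fixed $j$ all the ratios $z_{j'}/z_j$ satisfy one equation $x^d=A'x+1-A'$. Any root $x\ne1$ determines $A'=(x^d-1)/(x-1)$. So, by \eqref{escape}, every other root has height $O(1+h(x))$. It follows that the numbers $1+h(z_{j'}/z_j)$, for $j\ne j'$, all have the same order of magnitude.

Let $S$ be the largest of the numbers $1+h(z_1/z_0)$ as $z$ runs over the tuple. Then the sequences $(z_j/z_0)$ are $S$-admissible. If $S$ were infinite, Lemma~\ref{stabilizer} would put all the ratios along a subsequence in $k_S$, contrary to what we just showed. So $S$ is bounded, and (i) follows.

In (iii), the graph of a polynomial with two or more terms has finite stabilizer. By (i) it would be circular, contrary to Lemma~\ref{circular}(iii).
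\end{proof}

\subsection{The whole plane}

\begin{prop}\label{not plane}
We have $V\ne\bA^2$.
\end{prop}

\begin{proof}
Suppose that $V=\bA^2$. By \eqref{plane} and Lemma~\ref{circular}(ii), no tuple containing $y_1,y_2,y_3$ has a circular locus. By Lemma~\ref{orbit}(i), $T$ is infinite and $\Pi$ has infinite stabilizer. Hence $\kappa=0$, and the stabilizer of $\Pi$ consists of the scalars. We can write $y_i=\alpha c_i+\gamma$, where $\alpha-a$ and $\gamma-b$ are constants.

\begin{claim}\label{no pencil}
If $c_i\ne0$, then no point of $\bP^2$ lies on infinitely many of the lines $\ell_{ij}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{no pencil}]
Such a point is not at infinity, since the directions of the lines are distinct. So \eqref{key} gives $y_i^d=Ay_i+B$ along a subsequence, and $y_i'=(a+A)y_i+b+B$. As a polynomial in $\alpha,\gamma$, this has quadratic part $\alpha y_i$. Its linear part has the form $A'y_i+\gamma$, which is nonzero because $c_i\ne0$. So the locus of $(y_1,y_2,y_3,y_i')$ has finite stabilizer and is circular, a contradiction.
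\end{proof}

{\bf Step 1.} \emph{Three roots of a trinomial.}

Let $Y$ be the Zariski closure of $u$ in $\bP^2$ over $k_{dT}$; it has positive dimension. Let $z$ run over the nonzero functions among the $y_i$ and $y_i'$, and let $G$ be the stabilizer of their locus. Let $D_{z,j}$ be the divisor cut by $\ell_{z,j}$ on the normalization of $Y$. By Lemma~\ref{stabilizer} and \eqref{key}, we may assume that
\begin{equation}\label{divisors}
\sum_z\chi_z\,(D_{z,j}-D_{z,0})=0
\end{equation}
for every character $\chi=(\chi_z)$ which is trivial on $G^0$.

This applies to $y_i/y_k$, so $D_{y_i,j}-D_{y_k,j}$ is independent of $j$. It has degree zero. If it were nonzero, the lines $\ell_{ij}$ would have a common point, and so would the lines $\ell_{kj}$. This contradicts the claim, as $c_i$ and $c_k$ are not both zero.

Hence the three distinct lines $\ell_{1j},\ell_{2j},\ell_{3j}$ cut the same divisor. So $Y$ is a curve, and they meet it in a single point $q_j$. By the claim, for large $j$ this point is smooth on $Y$, is not at infinity, and lies on no $\ell_{z,0}$. At most one line is tangent at $q_j$, so $Y$ is a line.

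Let $m_z=1$ if $q_j\in\ell_{z,j}$, and $m_z=0$ otherwise. We may assume that $m_z$ does not depend on $j$. By \eqref{divisors}, the subgroup $t\mapsto(t^{m_z})_z$ lies in $G$. If $(s_1,s_2)$ is the direction of $Y$, then \eqref{key} gives
$$z_j^d=\rho_j(s_1z_j+s_2)\qquad\text{whenever }m_z=1,$$
with $\rho_j\ne0$ independent of $z$.

If $s_1s_2=0$, then $|y_1|=|y_2|=|y_3|$ along the sequence. By \eqref{plane} this allows at most two values of $[y_1:y_2:y_3]$, contrary to genericity. So we may take $(s_1,s_2)=(1,\beta)$ with $\beta\ne0$.

{\bf Step 2.} \emph{A fourth root.}

Write $b-\beta a=\theta_1+\theta_0$, where $\theta_1=\gamma-\beta\alpha$ and $\theta_0\in F$. Along the sequence we have $y_i'=(\rho_j+a)(y_i+\beta)+\theta_1+\theta_0$. Put $m_i=m_{y_i'}$, with $m_i=1$ if $y_i'=0$. Applying the subgroup of $G$ found above, we see that
$$\frac{t^{m_i}y_i'-t\theta_1-\theta_0}{ty_i+\beta}\in F(W)(t)$$
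is independent of $i$. The three denominators have distinct zeros in $t$, so this function has no poles and equals some $\mu\in F(W)$.

Since $\theta_1\ne0$, we can choose $i$ with $\mu y_i+\theta_1\ne0$. Comparing coefficients gives $m_i=1$, $\mu=-\theta_0/\beta\in F$, and $y_i'=\mu y_i+\theta_1$. Call this nonzero linear form $y_4$. Along the sequence,
\begin{equation}\label{four}
y_k^d=\rho_j(y_k+\beta)\qquad(k=1,2,3,4).
\end{equation}

The four forms are pairwise independent. Indeed, suppose that $y_4=\lambda y_k$ with $k\le3$. Then $\lambda^d(y_k+\beta)=\lambda y_k+\beta$, so $\lambda=1$. Comparing the coefficients of $\gamma$ and $\alpha$ gives $\mu=0$ and $c_k=-\beta$. But then $b-\beta a=y_k-c_k^d$, so $\theta_0=-c_k^d\ne0$, contrary to $\mu=0$.

{\bf Step 3.} \emph{The system \eqref{four} is impossible.}

In this step $y=(y_1,\dots,y_4)$. Its values $y^{(j)}$ form a generic sequence in a two-dimensional subspace $L\subset F^4$, which contains no standard basis vector $e_k$. Put $g(y)=(y_k/(y_k+\beta))_k$.

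Suppose that a linear map $\Lambda:L\to F^4/L$ satisfies $\Lambda(y)\wedge g(y)=0$ in $\bigwedge^2(F^4/L)$ for all $y$. The pole along $y_k=-\beta$ gives $\Lambda(y)\wedge e_k=0$ on that affine line, hence on all of $L$. So $\Lambda=0$. The same poles show that $g(y)\notin L$ for general $y$.

We may therefore choose $N\ge9$ terms $y^{(1)},\dots,y^{(N)}$, with distinct images $x_1,\dots,x_N$ in $\Gm^4/\Gm\subset\bP^3$, such that:
\begin{itemize}
\item each $y^{(j)}$ has distinct coordinates, and $g(y^{(j)})\notin L$;
\item the conditions $\Lambda(y^{(j)})\wedge g(y^{(j)})=0$ for $j\le N$ force $\Lambda=0$.
\end{itemize}

Suppose that $S=1+\max_jh(x_j)$ is infinite, and apply Proposition~\ref{vojta} to $(x_1,\dots,x_N)$. This tuple lies on the variety of collinear $N$-tuples, which is defined over $\Q$. A first-order deformation within that variety moves each $y^{(j)}$ by $\Lambda(y^{(j)})$ modulo $L$, for one linear map $\Lambda$. By \eqref{four}, $x_j^d$ lies on the line through $x_j$ and $[1:1:1:1]$, which is defined over $k_{dS}$. The tangent space of that line at $x_j^d$ is spanned by $(1/(y_k^{(j)}+\beta))_k$. A common tangent vector thus gives scalars $t_j$, not all zero, with
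$$t_j\,g(y^{(j)})\equiv\Lambda(y^{(j)})\pmod L.$$
This contradicts our choice. So $S$ is bounded.

Normalize the last coordinate of each $x_j$ to be $1$, and apply Lemma~\ref{embedding} to the field generated by the coordinates. By \eqref{four}, any three coordinates $p,q,r$ of $x_j$ satisfy
$$(q-r)p^d+(r-p)q^d+(p-q)r^d=0.$$
So three of the four coordinates of $\iota x_j$ have the same modulus. For each choice of three coordinates, this happens at no more than two points of $\bP(\iota L)$. Hence $N\le8$, a contradiction.
\end{proof}

\subsection{Curves other than lines}

\begin{prop}\label{is line}
The curve $V$ is a line.
\end{prop}

\begin{proof}
Suppose not. Then the $y_i$ are distinct nonconstant functions on $V$. Every one-dimensional coset in $\Pi$ is a line, since by \eqref{plane} each nonzero exponent in its parametrization occurs at least twice. So the locus of $y$ is not a coset, and it has finite stabilizer. We may assume that $y_1$ and $y_2$ are multiplicatively independent modulo constants.

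\begin{claim}\label{algebraic}
Each $y_i'$ is algebraic over $F(V)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{algebraic}]
For infinite $T$ this follows from Lemma~\ref{orbit}(ii). So let $T$ be bounded. Then $H=h(u)/d$ is bounded, and by Lemma~\ref{extremes} it is not infinitesimal. Let $Y$ now be the Zariski closure of $u$ in $\bP^2$ over $K_1$; it has positive dimension.

For a point or a curve $Z\subset\bP^2$ over $K_1$ with $u\notin Z$, let $\delta_Z(v)\ge0$ be $1/d$ times the local height of $u$ with respect to $Z$. We write $\approx$ and $\lesssim$ for relations which hold up to a function $g$ with $\int|g|$ infinitesimal. The usual identities between local heights come from polynomial identities over $K_1$, so they hold in this sense. In particular $\min(\delta_Z,\delta_{Z'})\approx\delta_{Z\cap Z'}$. By \eqref{key},
$$\log|y_{i,j}|_v\approx\frac1d\log\max(1,|u|_v)-\delta_{\ell_{ij}}(v).$$

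By Lemmas~\ref{orbit}(i) and~\ref{circular}(i), there is a relation $\sum w_i/y_i=w_0$ on $V$ with $w_1w_2w_3\ne0$. We may take it over $K_1$. Hence there is $\psi\ge0$, independent of $j$, with $\int\psi=O(1)$ and
\begin{equation}\label{common zero}
\delta_{\ell_{ij}}\lesssim\max_{k\ne i}\delta_{\ell_{kj}}+\psi.
\end{equation}
Let $I$ be the set of $i$ for which $y_i'$ is transcendental over $F(V)$, and suppose that $i\in I$. Then the lines $\ell_{ij}$ form a generic sequence in the dual plane.

Assume first that $Y=\bP^2$. For $k\ne i$ put $q_{kj}=\ell_{ij}\cap\ell_{kj}$. Choose $N$ indices $j$ such that no three of the $\ell_{ij}$ are concurrent and, for each $k$, the points $q_{kj}$ are distinct. By \eqref{common zero},
$$\delta_{\ell_{ij}}\lesssim\sum_{k\ne i}\delta_{q_{kj}}+\min(\delta_{\ell_{ij}},\psi).$$
Some curve $Z$ over $K_1$ of degree $\lceil2\sqrt N\rceil$ contains all the $q_{kj}$, and then $\sum_j\delta_{q_{kj}}\lesssim\delta_Z$ for each $k$. Summing over $j$ and integrating gives
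$$NH\le2\lceil2\sqrt N\rceil H+2\int\psi+o(1).$$
This is false for large $N$. So $Y$ is a curve.

Next suppose that, for infinitely many $j$, there is a point $q_j\in Y\cap\ell_{ij}$ on neither of the other two lines. We may assume that these points are distinct and smooth. Then \eqref{common zero} gives $\delta_{q_j}\lesssim\psi$, and so $\sum_{j\le N}\delta_{q_j}\lesssim\psi$ for every $N$. On the other hand, the divisor class $2(\deg Y)q_j-\mathcal O(1)$ is ample on $Y$, so
$$\int\delta_{q_j}\ge\frac{H}{2\deg Y}-o(1).$$
This is again a contradiction for large $N$.

Now let $\ell_1,\ell_2,\ell_3$ be the three lines over $F(W)$ whose specializations are the $\ell_{kj}$. Their directions are distinct, nonconstant and defined over $F(V)$. For $i\in I$, the line $\ell_i$ meets $Y$ in $\deg Y$ distinct affine points, none of them algebraic over $F(V)$. We have shown that each of these points lies on another line $\ell_k$, and necessarily $k\in I$. So $\deg Y\le2$.

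If $\deg Y=2$, then $I=\{1,2,3\}$ and the three lines form a triangle inscribed in $Y$. Two inscribed triangles with the same side directions differ by a homothety or a translation. This map preserves $Y$, because a conic is determined by its quadratic part and three noncollinear points. An irreducible conic has at most two such symmetries. So the triangle is algebraic over $F(V)$, a contradiction.

If $Y$ is a line, with direction $(s_1,s_2)$, then it is concurrent with $\ell_i$ and $\ell_k$ for two indices $i,k\in I$. By \eqref{key}, along the sequence $y_i^d=\theta y_k^d$ with $\theta=(s_1y_i+s_2)/(s_1y_k+s_2)$. Hence
$$y_i'=\theta y_k'+\frac{(y_i-y_k)(s_2a-s_1b)}{s_1y_k+s_2}.$$
The last term is nonzero, since $V$ is not a line. As $T$ is bounded, this contradicts Lemmas~\ref{orbit}(i) and~\ref{circular}(ii).
\end{proof}

So $W$ is a curve. The terms $P_j\in W$ of our sequence satisfy $y_i^d=\phi_i$, where $\phi_i=y_i'-ay_i-b$. Let $\overline W$ be the complex conjugate curve. We may assume that $(P_j,\overline{P_j})$ is generic in a subvariety $\Gamma\subset W\times\overline W$. The sets
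$$\{P\in W_\nu(\C):(P,\overline P)\in\Gamma_\nu,\ |y_i(P)|^{d_\nu}=|\phi_i(P)|\text{ for }i=1,2,3\}$$
belong to one family definable in the real exponential field, which is o-minimal \cite{Wilkie}. So they have boundedly many isolated points. Thus, for all but finitely many $j$, the point $(P_j,\overline{P_j})$ is not an isolated solution on $\Gamma$ of the equations $(y_i\overline{y_i})^d=\phi_i\overline{\phi_i}$.

Put $\omega_i=d\cdot\dlog y_i-\dlog\phi_i$, a rational $1$-form on $W$. The three forms $\omega_i+\overline{\omega_i}$ on $\Gamma$ have a common nonzero kernel vector at these points, and hence at the generic point.

If $\dim\Gamma=2$, it follows that $\omega_1$ and $\omega_2$ are linearly dependent over $F$. So are their residue vectors $d\operatorname{div}y_i-\operatorname{div}\phi_i$. Since $d$ is transcendental, $\operatorname{div}y_1$ and $\operatorname{div}y_2$ are then dependent, contrary to our assumption.

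So $\Gamma$ is a curve on which each $\omega_i+\overline{\omega_i}$ vanishes. Taking residues shows that $y_i\overline{y_i}$ is constant on $\Gamma$. Thus $x_j=y_{i,j}/y_{i,0}$ satisfies $\overline{x_j}=1/x_j$. By Lemma~\ref{orbit}(i), the $x_j^d$ span a finite-dimensional space over $K_1$. By conjugation, so do the $x_j^{-d}$.

On a normal projective model of the field which they generate over $K_1$, the divisors of the $x_j^d$ are therefore bounded above and below. So they are constant along a subsequence. There $(x_j/x_{j'})^d\in K_1$, and $h(x_j/x_{j'})$ is infinitesimal. We do this for $i=1,2,3$. By Lemma~\ref{bogomolov} the locus of $y$ is a coset, a contradiction.
\end{proof}

\subsection{Lines}

\begin{proof}[Proof of Theorem~\ref{large}]
By Propositions~\ref{not plane} and~\ref{is line}, $V$ is a line. It is not exceptional, because it meets $\cP$. By Lemma~\ref{orbit}(iii), the nonconstant functions among the $y_i$ are proportional. If $a$ were constant on $V$, this would give (E1). So $V$ has a coordinate $t$ with
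$$a=t+a_*,\qquad b=b_*-et,\qquad y_i=\lambda_it\ \text{ whenever }\lambda_i:=c_i-e\ne0.$$
Moreover $b$ is not identically zero. Otherwise $y_i=c_i(a+c_i^{d-1})$, and we would have (E2).

At least two of the $\lambda_i$ are nonzero. Take any such pair, number it $1,2$, and put $\lambda=\lambda_2/\lambda_1\in K_T$. Then $\lambda\ne1$ and
\begin{equation}\label{line relation}
y_2'-\lambda^dy_1'=Q(t):=(\lambda-\lambda^d)\,ay_1+(1-\lambda^d)\,b.
\end{equation}
The polynomial $Q$ is nonzero, of degree at most $2$. Evaluating \eqref{line relation} at two terms of the sequence shows that
\begin{equation}\label{descent}
\lambda^d\in K_T\quad\Longrightarrow\quad(\lambda-\lambda^d)u_1\in K_T\ \text{ and }\ (1-\lambda^d)u_2\in K_T.
\end{equation}

{\bf Step 1.} \emph{$W$ is a curve.}

It suffices to show that $y_1'$ is algebraic over $F(t)$, since $y_1'$ and $t$ determine the values of $t^d$, and so those of every $y_i'$. Suppose that it is not. Then the locus of $(y_1,y_1',y_2')$ is the surface \eqref{line relation}, which is not circular by Lemma~\ref{circular}(ii). By Lemma~\ref{orbit}(i), $T$ is infinite and the surface has infinite stabilizer. So $Q$ is a monomial, say of degree $k$.

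The surface is defined over $K_T$, so $\lambda^d\in K_T$. By \eqref{descent}, one of $u_1,u_2$ lies in $K_T$. The other one, call it $s$, is transcendental over $k_{dT}$ by Lemma~\ref{extremes}. Put $n=d$ if $s=u_2$, and $n=d-1$ if $s=u_1$. By \eqref{key}, we have $z_j^n\in-s+K_T$ for every nonzero orbit function $z$.

Let $x=y_i'/y_1^k$ with $i\in\{1,2\}$. By Lemma~\ref{stabilizer} we may assume that $(x_j/x_0)^n\in k_{dT}$. This element is a quotient of two monic polynomials in $s$ over $K_T$, so it equals $1$. Thus $|y_1'/y_1^k|$ and $|y_2'/y_1^k|$ are constant along the sequence. By \eqref{line relation}, $y_1'/y_1^k$ then lies on two circles with distinct centers, and takes at most two values. This is a contradiction.

{\bf Step 2.} \emph{$(d,\bfc)$ is cyclotomic.}

Suppose not. If all three $\lambda_i$ are nonzero and two of the three ratios between them are $n$-th roots of unity, then so is the third. We can therefore choose our pair so that $\lambda^d\ne1$ and $\lambda^{d-1}\ne1$.

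We claim that one of $y_1',y_2'$ is a polynomial in $t$ of degree at most $2$. If $\lambda^d\notin K_T$, apply to \eqref{line relation} a $K_T$-linear map $F\to K_T$ which sends $1$ to $0$ and $\lambda^d$ to $1$. This expresses $y_1'$ as a polynomial in $y_1$ of degree at most $2$. If $\lambda^d\in K_T$, then $u\in K_T^2$ by \eqref{descent}. By Lemma~\ref{extremes}, the nonzero functions among $y_1,y_1',y_2'$ then have a coset as their locus. The claim follows from \eqref{line relation} and the linear independence of characters.

So along the sequence $t^d=\phi(t)$, where $\phi=\phi_0+\phi_1t+\phi_2t^2$. If an orbit function equals $\mu t^k$, then its image under $f$ is
\begin{equation}\label{next}
\mu^d\phi(t)^k+\mu t^k(t+a_*)+b_*-et.
\end{equation}
By Lemma~\ref{orbit}(iii) and induction, $f^n(c_i)$ has at most one term for $i\le2$ and $n\le4$. The coefficient of $t^2$ in $y_i'$ is $\lambda_i^d\phi_2+\lambda_i$. It is nonzero for some $i\le2$, because $\lambda^{d-1}\ne1$.

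Suppose that $\phi_2\ne0$. For this $i$ we get $f^3(c_i)=\mu t^4$ with $\mu\ne0$, and then $f^4(c_i)$ is a monomial of degree $8$. In \eqref{next}, the coefficients of $t^7$ and $t^6$ force $\phi_1=\phi_0=0$. But then the coefficient of $t^5$ is $\mu\ne0$, a contradiction.

So $\phi_2=0$, and $y_i'=\lambda_it^2$ for $i=1,2$. The constant terms give $\lambda_i^d\phi_0+b_*=0$ for both $i$. Since $\lambda^d\ne1$, we get $\phi_0=b_*=0$. Now $f^3(c_1)$ has degree $3$ and linear term $-et$, so $e=0$. Thus $b$ vanishes on $V$, which we have excluded.
\end{proof}

\section{Simultaneously preperiodic points for polynomials of fixed degree}\label{sec:fixed}

Now let $d\ge3$ be an ordinary integer. All polynomials in this section are monic and centered of degree $d$, over a function field of characteristic $0$, and have a nonconstant coefficient. So they are not isotrivial. In particular they are not conjugate to monomials or, up to sign, to Chebyshev polynomials.

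Two pairs $(f,x)$ and $(g,y)$ are \emph{related} if neither point is preperiodic and the orbit of $(x,y)$ under $f\times g$ is not Zariski dense in $\bA^2$. A collection of pairs is \emph{independent} if no point is preperiodic and no two pairs are related. For an absolute value $v$, put $G_{f,v}(x)=\lim d^{-n}\log^+|f^n(x)|_v$. We use the following results.

\begin{enumerate}
\item[(R1)] Suppose that $k$ independent pairs over a complex variety $Z$ are simultaneously preperiodic at a Zariski dense set of parameters. Then $k\le\dim Z$. Indeed, by \cite[Theorem~1.4]{JX} the tuple of points lies in a preperiodic subvariety of relative dimension at most $\dim Z$. By \cite[Proposition~2.21]{MS}, a proper preperiodic subvariety is cut out by conditions on at most two coordinates at a time.
\item[(R2)] For related pairs there is $\rho>0$ such that $G_{f,v}(x)=\rho\,G_{g,v}(y)$ for all $v$. Indeed, a periodic curve is parametrized by two polynomials which semiconjugate a third polynomial to iterates of $f$ and $g$ \cite[Proposition~2.34]{MS}.
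\item[(R3)] If moreover $f=g$, and $G_{f,v}(x)=G_{f,v}(y)>0$ for some $v$, then $f^n(y)/f^n(x)$ is a root of unity for all large $n$. Indeed, the periodic curves are graphs of polynomials commuting with an iterate of $f$ \cite[Theorem~6.24]{MS}, and here these polynomials have degree one.
\end{enumerate}

\begin{prop}\label{classification}
Let $\bfc$ be a triple of distinct complex numbers. Let $V\subset\bA^2$ be irreducible, of positive dimension, and not an exceptional line. Then some $\dim V+1$ of the points $c_i$ are independent for $f=f_{a,b}$ over $\C(V)$.
\end{prop}

\begin{proof}
Let $v$ be a place of $\C(V)$ with $\tau=\max(|a|_v,|b|_v)>1$. On $|z|_v\ge\tau$ the B\"ottcher coordinate $\varphi$ is defined and injective, and
\begin{equation}\label{bottcher}
\varphi(f(z))=\varphi(z)^d,\qquad|\varphi(z)-z|_v\le\tau|z|_v^{2-d}.
\end{equation}
Put $y_i=f(c_i)$ and $I=\{i:|y_i|_v=\tau\}$. Then $\#I\ge2$. We have $G_{f,v}(y_i)=\log\tau$ for $i\in I$, and $G_{f,v}(y_i)<\log\tau$ otherwise.

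Suppose that $i,k\in I$ and that $c_i,c_k$ are related. Put $r=\varphi(y_k)/\varphi(y_i)$. By (R3), there are roots of unity $\omega_n$ with $r^{d^n}/\omega_n\to1$. So $r$ reduces to a root of unity $\zeta$. As the residue characteristic is $0$, we have $|r/\zeta-1|_v=|(r/\zeta)^{d^n}-1|_v\to0$. Hence
\begin{equation}\label{ratio}
\varphi(y_k)/\varphi(y_i)\text{ is a root of unity, equal to the residue of }y_k/y_i.
\end{equation}

If $V=\bA^2$, take for $v$ the line at infinity. Then $I=\{1,2,3\}$, and the residues of the $y_k/y_i$ are nonconstant. So the three points are independent.

Now let $V$ be a curve, and suppose that no two of the points are independent. We show that $V$ is exceptional. By (R2), the set $I$ is the same at all places at infinity. If $|a|_v<|b|_v$ at one of them, then \eqref{ratio} gives $y_1=y_2=y_3$, which is (E1).

Otherwise $-b/a$ has a finite value $e$ at each place at infinity. If $k\notin I$, then $e=c_k$. If $\#I=3$, then $e$ is equidistant from $c_1,c_2,c_3$ by \eqref{ratio}. In both cases $e$ does not depend on the place. Put $\lambda_i=c_i-e$ and $s=b+ea$, so that
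$$y_i=\lambda_ia+s+c_i^d.$$
By \eqref{ratio}, $\varphi(y_i)/\lambda_i$ is independent of $i\in I$. So $s$ has no poles, by \eqref{bottcher}. Thus $s$ is constant, and $V$ is a line with coordinate $a$.

Let $i\ne k$ lie in $I$, and put $\lambda=\lambda_k/\lambda_i\ne1$. By \eqref{bottcher}, the polynomial $f^n(y_k)-\lambda^{d^n}f^n(y_i)$ in $a$ vanishes at infinity, hence identically. This holds for $n\ge0$ if $d\ge4$, and for $n\ge1$ if $d=3$. Comparing the identities for $n$ and $n+1$, with $\zeta=\lambda^{d^n}$, gives
$$(\zeta-\zeta^d)\,af^n(y_i)+(1-\zeta^d)\,b=0.$$
By degrees, $\zeta^{d-1}=1$, and either $\zeta=1$ or $b=0$. If $d\ge4$, we take $n=0$ and obtain (E2).

{\bf Assume now that $d=3$.} Taking $n=1$, we find that either $\lambda^3=1$, or $\lambda^3=-1$ and $b=0$. When $\lambda^3=1$, the identity $f(y_k)=f(y_i)$ says that
$$(y_k-\lambda y_i)(y_k-\lambda^2y_i)=-a.$$
The first factor is constant. Comparing coefficients shows that the identity is equivalent to
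\begin{equation}\label{cubic}
3\lambda_i(s+c_i^3)=3\lambda_k(s+c_k^3)=-1.
\end{equation}

{\bf Case 1.} $b=0$ on $V$. Then $s=e=0$, and $f$ is odd. If $\lambda\ne-1$, then after replacing $c_k$ by $\pm c_k$ we may assume that $\lambda$ is a primitive cube root of unity. But \eqref{cubic} gives $\lambda^4=1$. So $\lambda=-1$, and (E2) holds.

{\bf Case 2.} $b\ne0$ on $V$. Then $\lambda^3=1$ for every pair in $I$. We have
\begin{equation}\label{remainder}
3X\bigl(s+(e+X)^3\bigr)+1\equiv9e^2X^2+3(s+e^3+\lambda_i^3)X+9e\lambda_i^3+1
\end{equation}
modulo $X^3-\lambda_i^3$. The right side is never the zero polynomial, so \eqref{cubic} shows that $\#I=2$. Say $I=\{1,2\}$. Then $f^2(c_1)=f^2(c_2)$, $e=c_3$, and $y_3$ is constant. If $y_3\notin\{c_1,c_2,c_3\}$, then the triple $(c_1,c_2,y_3)$ satisfies the same assumptions with $\#I=3$, which we have just excluded. So (E3) holds.
\end{proof}

\begin{thm}\label{fixed}
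In the setup of Section~\ref{sec:large}, if $d$ is bounded, then $\cP$ is finite.
\end{thm}

\begin{proof}
We may assume that $d_\nu=d$ for all $\nu$. Suppose that the Zariski closure of $\cP$ has a component $V$ of positive dimension. It is not an exceptional line, since it meets $\cP$. Let $L\subset F$ be a field of definition of $V$ and $\bfc$ which is finitely generated over $\Qbar$, and take $N>\trdeg(L/\Qbar)$. As ultraproducts are countably saturated, $\cP\cap V$ contains independent generic points $p_1,\dots,p_N$ of $V$ over $L$.

Let $Z$ be a variety over $\Qbar$ with function field $L(p_1,\dots,p_N)\subset F$. Its generic point is represented by a Zariski dense sequence of algebraic points, at which all the pairs $(f_{p_j},c_i)$ are preperiodic.

Embed $L$ in $\C$. For each $j$, Proposition~\ref{classification} provides $\dim V+1$ independent pairs $(f_{p_j},c_i)$. Pairs with different indices $j,j'$ are not related. Indeed, by the theorem of Benedetto and Baker \cite{Benedetto,Baker}, a point which is not preperiodic for $f_{p_j}$ escapes at some place which is trivial on $L(p_{j'})$, and (R2) applies. So (R1) gives
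$$N(\dim V+1)\le\dim Z=\trdeg(L/\Qbar)+N\dim V,$$
contrary to the choice of $N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Suppose that the theorem is false. Then there are pairs $(d_\nu,\bfc_\nu)$ and finite sets $\cP_\nu\subset\prep^\circ_{d_\nu}(\bfc_\nu)$ such that one of the following holds for all $\nu$:
\begin{enumerate}
\item[(1)] $\#\cP_\nu\ge\nu d_\nu$;
\item[(2)] $\#\cP_\nu\ge\nu$, and $(d_\nu,\bfc_\nu)$ is not cyclotomic.
\end{enumerate}
Once the orbit relations are fixed, all the conditions on $(\bfc_\nu,\cP_\nu)$ are constructible over $\Q$. So we may assume that these data are algebraic. The ultraproduct $\cP$ is infinite, and hence $d$ is infinite by Theorem~\ref{fixed}.

By Theorem~\ref{large}, the Zariski closure of $\{(a,b,y,y'):(a,b)\in\cP\}$ is a finite union of points and curves. At least one curve occurs, so $(d_\nu,\bfc_\nu)$ is cyclotomic for almost all $\nu$. This rules out (2).

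On each of the curves $W$, some $y_i$ is nonconstant. The functions $y_i$ and $y_i'-ay_i-b$ have bounded degree on $W_\nu$. So, for almost all $\nu$, the function $y_i^{d_\nu}+ay_i+b-y_i'$ is nonzero on $W_\nu$ and has $O(d_\nu)$ zeros. It vanishes at all the points coming from $\cP_\nu$. Hence $\#\cP_\nu=O(d_\nu)$ for almost all $\nu$, which rules out (1). \qed

\begin{proof}[Proof of Corollary~\ref{criterion}]
On an exceptional line, the preperiodicity of a suitable $c_i$ implies that of the other two points. A marked point in a non-isotrivial family is preperiodic for infinitely many parameters \cite{DeMarco}. So, by Theorem~\ref{main}, $\prep_d(\bfc)$ is infinite exactly when an exceptional line exists. A line (E1) exists exactly when the points $(c_i,c_i^d)$ are collinear, and the condition in (E2) implies that they are.

Consider a line (E3), with the notation of Proposition~\ref{classification}. Then $c_3=e$. The leading coefficients in $f^2(c_1)=f^2(c_2)$ give $\{c_1,c_2\}=\{e+\omega x,e+\omega^2x\}$ for some $x\ne0$. By \eqref{cubic}, the identity $f^2(c_1)=f^2(c_2)$ holds exactly when the right side of \eqref{remainder} is a multiple of $X^2+xX+x^2$. This means that
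$$9ex^2(e-x)=1,\qquad f(c_3)=s+e^3=x(3e^2-x^2).$$
Write $e=rx$ and $f(c_3)=e+\epsilon x$, where $\epsilon\in\{0,\omega,\omega^2\}$. The conditions become
$$9r(r-1)x^4=1,\qquad(3r^2-1)x^2=r+\epsilon.$$
Here $3r^2\ne1$, so $r$ determines $x^2$. Eliminating $x$ gives
$$9r(r-1)(r+\epsilon)^2=(3r^2-1)^2,$$
which is an equation of degree three in $r$. So there are at most $3\cdot3\cdot2=18$ triples. The solution $\epsilon=0$, $r=-1/3$, $x=1/\sqrt2$ gives \eqref{sporadic}.
\end{proof}

\end{document}
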